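\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Of}{\mathbb O}
\newcommand{\Pf}{\mathbb P}
\newcommand{\Ht}{\widetilde H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\lc}{\operatorname{lc}}

\title{On the determinant of the Shahidi local coefficients matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the determinant of the Shahidi local coefficients matrix of a genuine principal series representation of the $n$-fold cover of $p$-adic ${\rm SL}_2$, with no restriction on $n$, on $p$ or on the ramification. It is an explicit product of $\gamma$-factors, a power of the Plancherel measure and a monomial, times a root of unity which is independent of the complex parameter. For wild covers the exponents depend on the conductor of the inducing data and on the $p$-adic distances between the $n^{th}$ roots of 1. When $4\nmid n$ we also determine the root of unity in depth zero and, up to unramified twists, for all but finitely many inducing representations.
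\end{abstract}

\section{Introduction}
Let $F$ be a $p$-adic field which contains the group $\mu_n$ of $n^{th}$ roots of 1, and let $\Ht$ be the diagonal torus of Kubota's $n$-fold cover of ${\rm SL}_2(F)$. In \cite{Sz19} Szpruch attached to a genuine irreducible representation $\sigma$ of $\Ht$ and to an additive character $\psi$ a Shahidi local coefficients matrix, or Slcm. It describes the action of the standard intertwining operator on Whittaker functionals. Assuming $4\nmid n$, he expressed its entries through Tate type $\gamma$-factors and deduced formulas for its trace and for the Plancherel measure $\mu_n(\sigma,s)$. The $\gamma$-factor of the principal series is meant to be extracted from a third invariant, the determinant $D(\sigma,s,\psi)$. For this invariant \cite{Sz19} evaluates only the product $D(\sigma,s,\psi)D(\sigma^w,-s,\psi)$. Our purpose is to evaluate $D(\sigma,s,\psi)$ itself, for all $n$, $p$ and $\sigma$.

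Let us describe the result for odd $n$. The Slcm has size $N=nM$, where $M=|n|^{-1/2}$, and $\sigma$ is determined by the character $\xi(z)=\sigma(z^n)$ of $F^*$. Let $f\geq1$ be minimal such that $\xi$ is trivial on $1+\Pf^f$. With $v$ the valuation of $F$, put
$$\delta_\zeta=\max\bigl(0,v(1-\zeta)+1-f\bigr),\qquad B=\frac M2\sum_{1\ne\zeta\in\mu_n}(1-q^{-\delta_\zeta}).$$
We prove in Theorem \ref{main} that for normalized $\psi$
\begin{equation}\label{introformula}
D(\sigma,s,\psi)=\rho(\sigma)\,\frac{\gamma(1-ns,\xi^{-1},\psi_n)^M}{\mu_n(\sigma,s)^{(N-M)/2}}
\left(\frac{\gamma(1-ns,\xi^{-1},\psi)}{\gamma(1+ns,\xi,\psi_{-1})}\right)^{B}\bigl(\xi(\varpi)q^{-ns}\bigr)^K,
\end{equation}
where $K$ is an explicit integer and $\rho(\sigma)$ is a root of unity. It equals $(-1)^{(M-1)/2}$ if $f=1$, and it equals $1$ if $p\nmid n$ or if $f$ is large. For $n\equiv2\pmod 4$ the first $\gamma$-factor becomes a metaplectic $\widetilde\gamma$-factor. For $4\mid n$ it becomes a product of $\widetilde\gamma$-factors over all quadratic twists, with exponents proportional to Weil indices. The cases in which we do not identify $\rho(\sigma)$ are listed in Section \ref{remaining}.

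The determinant has been studied for tame covers, that is, for $p\nmid n$. Gao, Shahidi and Szpruch computed it in \cite{GSS1,GSS2} for unramified $\sigma$ and, if $4\nmid n$, for those $\sigma$ which come from unramified representations of covers of ${\rm GL}_2$. Szpruch treated ramified $\sigma$ for odd $p$ in \cite{SzHD}, by means of a Hasse--Davenport relation for $\epsilon$-factors. For odd $n$ these results correspond to \eqref{introformula} with $M=1$ and $B=K=0$. The introduction of \cite{GSS2} predicts that the determinant is essentially a product of $\gamma$-factors and Plancherel measures for every principal series, and leaves the exponents as an open problem. Theorem \ref{main} solves this problem for ${\rm SL}_2$.

The wild exponents differ from those which the tame case suggests. If $F=\Q_3(\mu_3)$, $n=3$ and $\xi$ is unramified, then $N=9$ and \eqref{introformula} reads
$$D(\sigma,s,\psi)=-3^{-9}\,\gamma(1-3s,\xi^{-1},\psi)^8\,\gamma(1+3s,\xi,\psi_{-1}),$$
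whereas the tame pattern would give the exponents 5 and 4. The sign matters as well. In Corollary \ref{quad} we decide when an equality expected in \cite{SzW} holds, and find that it can fail.

Our starting point is a basis-free form of the computation in \cite{Sz19}, which goes back to \cite{Ar} and \cite{KP}: an Slcm represents the operator valued Gauss integral $\int\sigma_s(x)\psi(x)\,d^*x$. The logarithmic derivative of its determinant is the trace of a product of two such integrals. The Steinberg relation turns this trace into a scalar integral, which we evaluate by factoring $1-z^n$. This gives \eqref{introformula} up to a constant. To control the constant we follow the leading coefficient of the determinant under tame twists. Here the main tool is a set of quadratic relations among the Gauss integrals over the cosets of $1+\Pf$. No explicit formula for the wild Hilbert symbol is needed.

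The integral formula is derived in Section \ref{secgauss}. In Section \ref{secdet} we state the theorem and determine the dependence on $s$. Section \ref{sectame} deals with tame twists, and Section \ref{secconst} with the constant.

\section{General notation}\label{notation}
$F$ is a finite extension of $\Q_p$ with ring of integers $\Of$, maximal ideal $\Pf$ and residue field $k$ of order $q$. We write $|x|=q^{-v(x)}$ and $U^j=1+\Pf^j$. The character $\psi$ of $F$ is normalized: it is trivial on $\Of$ but not on $\Pf^{-1}$. Put $\psi_c(x)=\psi(cx)$. The measure $dx$ gives $\Of$ volume 1, and $d^*x=dx/|x|$. We choose the uniformizer $\varpi$ so that the character $u\mapsto\psi(u/\varpi)$ of $k$ is invariant under $u\mapsto u^p$. The image of $x\varpi^{-v(x)}$ in $k^*$ is denoted by $[x]$.

We assume that $\mu_n\subset F$ and fix an arbitrary embedding of $\mu_n$ in $\C^*$. Set
$$\nu=\gcd(n,2),\qquad d=n/\nu,\qquad M=|d|^{-1/2},\qquad N=dM.$$
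For $j\mid n$ let $(\cdot,\cdot)_j$ be the $j^{th}$ power Hilbert symbol. It is non-degenerate on $F^*/F^{*j}$, a group of order $j^2|j|^{-1}$. It satisfies $(x,1-x)_j=(x,-x)_j=1$ and $(x,y)_j=(x,y)_n^{n/j}$. If $d$ is odd then $(-1)^{(d-1)/2}d$ is a square in $\Q(\mu_d)$, and hence in $F$.

Let $\gamma_F(\psi)$ be the Weil index and $\gamma_\psi(x)=\gamma_F(\psi_x)/\gamma_F(\psi)$. The function $\gamma_\psi$ is trivial on squares, $\gamma_\psi(xy)=\gamma_\psi(x)\gamma_\psi(y)(x,y)_2$ and $\gamma_\psi(x)^2=(x,-1)_2$.

For a scalar or operator valued function $\varphi$ on $F^*$ put $\varphi_s(x)=\varphi(x)|x|^s$, and let $\varphi_s^{-1}$ be the pointwise inverse of $\varphi_s$. We write
$$g(\varphi)=\lim_{L\to\infty}\int_{\Pf^{-L}}\varphi(x)\psi(x)\,d^*x,\qquad g^-(\varphi)=\lim_{L\to\infty}\int_{\Pf^{-L}}\varphi(x)\psi(-x)\,d^*x,$$
both being understood by meromorphic continuation in the family $\varphi_s$. For a character $\chi$ of $F^*$ these are the Tate and the metaplectic factors, see \cite{Sz19}:
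$$g(\chi_s)=\gamma(1-s,\chi^{-1},\psi),\qquad g(\chi_s\gamma_\psi^{-1})=\widetilde\gamma(1-s,\chi^{-1},\psi).$$

\section{The Slcm as a Gauss integral}\label{secgauss}
\subsection{The covering torus}
We use the conventions of \cite{Sz19}. The cover is ${\rm SL}_2(F)\times\mu_n$ with the cocycle
$$c(g_1,g_2)=\bigl(\mathbf x(g_1g_2)/\mathbf x(g_1),\,\mathbf x(g_1g_2)/\mathbf x(g_2)\bigr)_n,$$
where $\mathbf x$ is the first non-zero entry of the bottom row. Let $h(a)$, $n(x)$ and $w$ be the elements with second coordinate 1 above $\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Let $(\sigma,V)$ be a genuine smooth irreducible representation of $\Ht$, and write $\sigma(a)$ for $\sigma(h(a))$. Then $\sigma(a)\sigma(b)=(b,a)_n\sigma(ab)$, so that
\begin{equation}\label{rules}
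\sigma(y)^{-1}\sigma(yu)=(y,u)_n\sigma(u),\qquad \sigma(y)^{-1}=\sigma(-1)^{-1}\sigma(-y^{-1}).
\end{equation}
The center of $\Ht$ lies above $F^{*d}$, which contains $-1$. By the Stone--von Neumann theorem $\dim V=N$, the trace of $\sigma(a)$ vanishes for $a\notin F^{*d}$, and any two choices of $\sigma$ differ by a character of $F^*$. Define scalar functions
$$\theta(z)=\sigma(z^d),\qquad \xi(z)=\sigma(z^n)=\theta(z^\nu).$$
The function $\xi$ is a character, trivial on $\mu_n$. If $4\nmid n$ then $\theta$ is a genuine character of the torus of the $\nu$-fold cover. If $4\mid n$ then $\theta$ is a character of $F^*$. Throughout,
$$f=\min\{j\geq1:\ \xi|_{U^j}=1\},\qquad T=\xi(\varpi)q^{-ns}.$$

\subsection{An integral formula}
Let $A_w(\sigma_s):I(\sigma_s)\to I((\sigma_s)^w)$ be the standard intertwining operator between the normalized induced representations. It is the continuation of $A_w\Phi(\cdot)=\int_F\Phi(wn(x)\,\cdot)\,dx$, and $\sigma^w(a)=\sigma(a^{-1})$. The Plancherel measure is defined by $A_{w^{-1}}((\sigma_s)^w)A_w(\sigma_s)=\mu_n(\sigma,s)^{-1}$. On either space we have the $V$-valued Jacquet integral
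$$\mathcal J\Phi=\lim_{L\to\infty}\int_{\Pf^{-L}}\Phi(wn(y))\psi(-y)\,dy.$$
Composition with $\mathcal J$ identifies $V^*$ with the space of Whittaker functionals, see \cite{Sz19}. Hence $\mathcal JA_w(\sigma_s)=\Gamma(\sigma,s)\mathcal J$ for a unique endomorphism $\Gamma(\sigma,s)$ of $V$. By definition an Slcm represents the transpose of $\Gamma(\sigma,s)$, and $D(\sigma,s,\psi)=\det\Gamma(\sigma,s)$.

\begin{prop}\label{gauss}
We have $\Gamma(\sigma,s)=g(\sigma_s)$ and $g^-(\sigma_s^{-1})g(\sigma_s)=\mu_n(\sigma,s)^{-1}$.
\end{prop}
\begin{proof}
For $a=-1/x$ we have $wn(x)w=n(a)h(a)wn(a)$. Indeed the matrices agree, and the cocycle contributes $(a^{-1},a^{-1})_n$ on the left and $(-1,a^{-1})_n$ on the right. Given $v_0\in V$, let $\Phi$ be supported on the open Bruhat cell with $\Phi(wn(y))=1_\Of(y)v_0$. Then $\mathcal J\Phi=v_0$, and for ${\rm Re}(s)\gg0$
$$A_w\Phi(wn(y))=\int_{F^*}1_\Of(y+a)\,\sigma_s(a)v_0\,d^*a .$$
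Integration against $\psi(-y)$ gives the first assertion. Since $w^2=h(-1)$, the endomorphism attached in the same way to $A_{w^{-1}}((\sigma_s)^w)$ is $\sigma(-1)^{-1}g((\sigma_s)^w)$. By \eqref{rules} it equals $g^-(\sigma_s^{-1})$.
\end{proof}

The same computation applies to $\psi_c$ with its self dual measure. A change of variable then gives
$$D(\sigma,s,\psi_c)=|c|^{N/2}\det\sigma_s(c^{-1})\,D\bigl(\sigma\otimes(\cdot,c)_n,s,\psi\bigr),$$
so nothing is lost by normalizing $\psi$. After a shift of $s$ we may also assume in all proofs that $\sigma$ is unitary. Then $g^-(\sigma_s^{-1})$ is the adjoint of $g(\sigma_s)$ for imaginary $s$, and away from the poles
\begin{equation}\label{unitary}
\Gamma(\sigma,s)^*\,\Gamma(\sigma,s)=\mu_n(\sigma,s)^{-1}\qquad({\rm Re}(s)=0).
\end{equation}

\subsection{A product identity}
\begin{lem}\label{product}
For unitary $\sigma$ and $0<{\rm Re}(s)<{\rm Re}(\varepsilon)<1$,
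$$g^-(\sigma_{s-\varepsilon}^{-1})\,g(\sigma_s)=\int_{F^*}\sigma_s(u)\,|1-u|^{-\varepsilon}\,g^-\bigl((\cdot,u)_n|\cdot|^\varepsilon\bigr)\,d^*u .$$
\end{lem}
\begin{proof}
For large $L$ the left side is the absolutely convergent integral of $\sigma_{s-\varepsilon}(y)^{-1}\sigma_s(x)\psi(x-y)$ over $x,y\in\Pf^{-L}$. Substitute $x=yu$ and then $t=y(1-u)$. The Steinberg relation gives $(y,u)_n=(t,u)_n$, so by \eqref{rules} the integrand becomes
$$\sigma_s(u)|1-u|^{-\varepsilon}\,(t,u)_n|t|^\varepsilon\psi(-t).$$
For fixed $u\neq1$ the variable $t$ runs over a ball around 0 which exhausts $F$ as $L\to\infty$. The integrals over $t$ are bounded uniformly in $u$ and $L$, and dominated convergence applies.
\end{proof}

\section{The determinant}\label{secdet}
\subsection{Statement of the main result}
If $4\nmid n$ we set
$$C(\sigma,s)=|d|^{1/2}\,\theta_{ds}(d)^{-1}\,g(\theta_{ds}).$$
This is $\gamma(1-ns,\xi^{-1},\psi_n)$ for odd $n$, and $\widetilde\gamma(1-ds,(\theta\gamma_\psi)^{-1},\psi_d)$ for $n\equiv2\pmod4$.

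If $4\mid n$ then $-1$ is a square and $\gamma_\psi=\pm1$. Consider the Fourier expansion
$$\gamma_\psi(z)=\sum_{a\in F^*/F^{*2}}e(a)\,(a,z)_2 .$$
Since $\gamma_\psi(z)(a,z)_2=\gamma_\psi(a)\gamma_\psi(az)$, we have $e(a)=e(1)\gamma_\psi(a)$. Moreover $\sum e(a)=1$, and $e(1)=\pm|2|^{1/2}/2$ by Parseval's identity. In this case we set, as a formal product,
$$C(\sigma,s)=|d|^{1/2}\,\theta_{ds}(d)^{-1}\prod_{a\in F^*/F^{*2}}\widetilde\gamma\bigl(1-ds,\theta^{-1}(a,\cdot)_2,\psi\bigr)^{e(a)}.$$
The numbers $2Me(a)=\pm|n/4|^{-1/2}$ are integers, so $C(\sigma,s)^{2M}$ is a well defined rational function in $q^{-s}$.

Below, $\sum'$ denotes summation over the $\zeta\in\mu_n$ with $\zeta^2\neq1$. For such $\zeta$ put $\delta_\zeta=\max(0,v(1-\zeta)+1-f)$, and define
$$B=\frac N{2n}\sum\nolimits'(1-q^{-\delta_\zeta}),\qquad K=\frac Nn\sum\nolimits'\delta_\zeta+\Bigl(2f-\frac{q+1}{q-1}\Bigr)B.$$
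We have $\sum'v(1-\zeta)=v(d)$, and $\zeta$ and $\zeta^{-1}$ contribute equally to each sum. Therefore $\delta_\zeta\le v(d)/2$, so $Mq^{-\delta_\zeta}\in\Z$ and
\begin{equation}\label{Bdiv}
\nu B\in(q-1)\Z .
\end{equation}
Thus $2B$ and $2K$ are integers. If $p\nmid d$ then $B=K=0$. If $4\nmid n$ and $p\mid d$ then $q$ is odd, so $B$ and $K$ are integers; they are even when $n$ is odd.

\begin{thm}\label{main}
Let $n$ and $p$ be arbitrary, and let $\sigma$ be a genuine smooth irreducible representation of $\Ht$. There is a root of unity $\rho(\sigma)$, independent of $s$, such that
\begin{equation}\label{formula}
D(\sigma,s,\psi)=\rho(\sigma)\,C(\sigma,s)^M\,\mu_n(\sigma,s)^{\frac{M-N}2}\left(\frac{\gamma(1-ns,\xi^{-1},\psi)}{\gamma(1+ns,\xi,\psi_{-1})}\right)^{B}T^K .
\end{equation}
For $4\mid n$ this is to be read as an identity between the squares of the two sides. If $4\nmid n$ then in addition:
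\begin{enumerate}
\item $\rho(\sigma)=(-1)^{n(M-1)/2}$ if $f=1$.
\item $\rho(\sigma)=1$ if $p\nmid d$, or if $f$ exceeds a bound depending only on $F$ and $n$.
\item $\rho(\sigma\otimes\lambda)=\rho(\sigma)$ for every character $\lambda$ of $F^*/U^1$.
\end{enumerate}
\end{thm}

We take \eqref{formula} as the definition of $\rho(\sigma)$, or of $\rho(\sigma)^2$ if $4\mid n$. The proof occupies the rest of the paper.

\subsection{An auxiliary integral}
Put $\partial=T\frac d{dT}=-\frac1{n\log q}\frac d{ds}$, and
$$m=g(\xi_{ns})\,g^-(\xi_{ns}^{-1}),\qquad Q=g(\xi_{ns})/g^-(\xi_{ns}^{-1}).$$
Thus $Q$ is the quotient which appears in \eqref{formula}. If $\xi$ is ramified then $m=q^{-f}$ and $Q$ is a constant multiple of $T^{-2f}$. If $\xi$ is unramified then
\begin{equation}\label{mQ}
m=\frac{(1-qT)(q-T)}{q^2(1-T)^2}=\frac1q-\frac{(1-q^{-1})^2\,T}{(1-T)^2},\qquad Q=\frac{1-qT}{T^2(q-T)}.
\end{equation}
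In the rest of this section an integral over $F^*$ means the sum of the meromorphic continuations of the integrals over $|z|\le1$ and over $|z|>1$. For $1\ne\zeta\in\mu_n$ let
$$J_\zeta=\int_{F^*}\xi_{ns}(z)\,v(1-z)\,v(1-\zeta z)\,d^*z .$$

\begin{lem}\label{J}
Let $h=v(1-\zeta)$ and $\delta=\max(0,h+1-f)$. Then
$$\frac{(1-q^{-1})J_\zeta}{2m}=\frac12\,\partial\log m+h-\delta-\frac{1-q^{-\delta}}2\Bigl(\partial\log Q+2f-\frac{q+1}{q-1}\Bigr).$$
\end{lem}
\begin{proof}
For $|z|\le1$ the product $v(1-z)v(1-\zeta z)$ counts the pairs $i,j\geq1$ with $z\in U^i\cap\zeta^{-1}U^j$. This intersection is empty if $\min(i,j)>h$. Otherwise it is $U^l$ or $\zeta^{-1}U^l$, where $l=\max(i,j)$. As $\xi(\zeta)=1$, the region $|z|\le1$ contributes
$$\sum_{l\geq f}q^{-l}\min(2l-1,2h)=\frac{2q^{-f}}{1-q^{-1}}\Bigl(h-\delta+\frac{1-q^{-\delta}}2\cdot\frac{q+1}{q-1}\Bigr).$$
For $|z|>1$ the product is $v(z)^2$. If $\xi$ is ramified this region contributes nothing, and the lemma follows. If $\xi$ is unramified it contributes $(1-q^{-1})\sum_{j\geq1}j^2T^{-j}=(1-q^{-1})^{-1}\partial m$. In that case $f=1$ and $\delta=h$, and it remains to observe that \eqref{mQ} gives
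\[\frac{q+1}{q-1}\cdot\frac1{qm}=\frac{q+1}{q-1}-2-\partial\log Q.\qedhere\]
\end{proof}

\subsection{The dependence on $s$}
We use the formula for the Plancherel measures of the covers of degree 1 and 2, see \cite{Sz19}. It states that if $\varphi$ is a genuine character for the $\nu$-fold cover with $\varphi(z^\nu)=\xi(z)$, then
\begin{equation}\label{low}
g^-(\varphi_{ds}^{-1})\,g(\varphi_{ds})=|\nu|\,m.
\end{equation}

\begin{prop}\label{sdep}
We have $\mu_n(\sigma,s)^{-1}=|n|m$. The quantity $\rho(\sigma)$ is independent of $s$ and has absolute value 1.
\end{prop}
\begin{proof}
Put $y=\varepsilon\log q$ and $\kappa_\varepsilon(z)=g^-((\cdot,z)_\nu|\cdot|^\varepsilon)$. The function $\kappa_\varepsilon(z)$ depends only on $zF^{*\nu}$. It equals $(1-q^{-1})y^{-1}+O(1)$ if $z\in F^{*\nu}$, and it is regular at $y=0$ otherwise. Take traces in Lemma \ref{product}. Only $u=z^d$ contributes, so
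\begin{equation}\label{traceid}
\tr\bigl(g^-(\sigma_{s-\varepsilon}^{-1})g(\sigma_s)\bigr)=\frac{N|d|}d\int_{F^*}\theta_{ds}(z)\,|1-z^d|^{-\varepsilon}\kappa_\varepsilon(z)\,d^*z .
\end{equation}
We expand both sides at $y=0$, for generic $s$. This may be done under the integral sign. Indeed $|1-z^d|^{-\varepsilon}$ is integrable on $\Of^*$ for ${\rm Re}(\varepsilon)<1$, and outside $\Of^*$ the integral is a finite sum of geometric series.

Write $v_\omega=v(1-\omega z)$ for $\omega\in\mu_d$. Then
$$|1-z^d|^{-\varepsilon}=1-d+\sum_{\omega}|1-\omega z|^{-\varepsilon}+\frac{y^2}2\sum_{\omega\neq\omega'}v_\omega v_{\omega'}+O(y^3).$$
The constant $1-d$ contributes nothing, because $z\mapsto\varpi^\nu z$ multiplies $\theta_{ds}\kappa_\varepsilon$ by $T$. Both $\theta$ and $\kappa_\varepsilon$ are invariant under $\mu_d=\mu_n^\nu$. Hence each of the next $d$ terms contributes
$$Z(\theta)=\int_{F^*}\theta_{ds}(z)\,|1-z|^{-\varepsilon}\kappa_\varepsilon(z)\,d^*z .$$
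In the quadratic term only the pole of $\kappa_\varepsilon$ matters. Replacing $z$ by $z^\nu$ and factoring, we find
$$\int_{F^{*\nu}}\theta_{ds}(z)\,v_\omega v_{\omega'}\,d^*z=|\nu|\sum_{\zeta^\nu=\omega'/\omega}J_\zeta .$$
So the right side of \eqref{traceid} is
\begin{equation}\label{rhs}
N|d|\Bigl(Z(\theta)+\frac y2(1-q^{-1})|\nu|\sum\nolimits'J_\zeta\Bigr)+O(y^2).
\end{equation}

Let $\varphi$ be as in \eqref{low}. Replacing $ds$ by $ds-\varepsilon$ multiplies $T$ by $e^{\nu y}$. Lemma \ref{product} for the $\nu$-fold cover therefore gives
$$Z(\varphi)=g^-(\varphi^{-1}_{ds-\varepsilon})g(\varphi_{ds})=|\nu|m\Bigl(1+\nu y\bigl(\partial\log m-\partial\log g(\varphi_{ds})\bigr)\Bigr)+O(y^2).$$
If $4\nmid n$ we take $\varphi=\theta$. If $4\mid n$ we use the linearity of $Z$ and the expansion $\theta=\sum_ae(a)\,\theta(a,\cdot)_2\gamma_\psi^{-1}$. Since $\partial\log\theta_{ds}(d)=v(d)/\nu$, in both cases
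$$Z(\theta)=|\nu|m\Bigl(1+y\bigl(\nu\,\partial\log m-\nu\,\partial\log C-v(d)\bigr)\Bigr)+O(y^2).$$

By Proposition \ref{gauss}, the left side of \eqref{traceid} is $\mu_n(\sigma,s-\varepsilon)^{-1}\tr\bigl(\Gamma(\sigma,s-\varepsilon)^{-1}\Gamma(\sigma,s)\bigr)$. Setting $y=0$ we obtain $\mu_n(\sigma,s)^{-1}=|n|m$. The left side is then
$$|n|m\bigl(N+ny(N\partial\log m-\partial\log D)\bigr)+O(y^2).$$
Comparison of the coefficient of $y$ with that in \eqref{rhs} yields
$$\partial\log D=M\,\partial\log C+(N-M)\,\partial\log m+\frac Nn\Bigl(v(d)-\sum\nolimits'\frac{(1-q^{-1})J_\zeta}{2m}\Bigr).$$
The sum has $n-\nu$ terms and $\sum'v(1-\zeta)=v(d)$. Lemma \ref{J} now gives
$$\partial\log D=M\,\partial\log C+\frac{N-M}2\,\partial\log m+B\,\partial\log Q+K.$$
Thus $\rho(\sigma)$ is constant. For imaginary $s$ we have $|Q|=|T|=1$, while \eqref{unitary} and \eqref{low} give $|D|^2=(|n|m)^N$ and $|C|^2=|n|m$. Hence $|\rho(\sigma)|=1$.
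\end{proof}

In particular $\rho(\sigma)$ is not affected by unramified twists.

\section{Tame twists}\label{sectame}
\subsection{Gauss integrals over the cosets of $U^1$}
Write $n=n_tn_p$ and $d=d_td_p$, where $n_p$ and $d_p$ are the $p$-parts. The symbol $(\cdot,\cdot)_n$ is the product of its components $\langle\cdot,\cdot\rangle_t\in\mu_{n_t}$ and $\langle\cdot,\cdot\rangle_p\in\mu_{n_p}$. These are the Hilbert symbols of degrees $n_t$ and $n_p$ for suitable embeddings of the roots of 1, so the previous sections apply to them. We can write
$$\sigma=\sigma_t\otimes\sigma_p,\qquad V=V_t\otimes V_p,$$
with genuine irreducible unitary representations of the two corresponding tori, in such a way that $\sigma_t$ is trivial on $U^1$ and $\sigma_p$ is trivial on $\varpi^{n_p}$ and on $\mu_{q-1}$. To see this, start with representations which are trivial on $F^{*n_t}$ and on $F^{*n_p}$ respectively. Their tensor product has dimension $N$, so it differs from $\sigma$ by a character. Split this character along $F^*=(\varpi^\Z\times\mu_{q-1})\times U^1$. Note that $\dim V_t=d_t$, and that $\xi_p(z)=\sigma_p(z^{n_p})$ has the same invariant $f$ as $\xi$.

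For $X\in F^*/U^1$ and $r\in\Z$ put
$$\Gamma_X=\int_X\sigma_p(x)\psi(x)\,d^*x,\qquad E_r=\int_{\varpi^rU^1}\sigma_p(x)\,d^*x.$$
Then $\Gamma_X=0$ for $v(X)\ll0$, and
\begin{equation}\label{cosetsum}
\Gamma(\sigma,s)=\sum_X|X|^s\,\sigma_t(X)\otimes\Gamma_X .
\end{equation}
If $X\neq Y$ then $X-Y$ is again a coset of $U^1$, and the substitutions made in Lemma \ref{product} give
\begin{equation}\label{XY}
\Gamma_X^*\Gamma_Y=\int_{Y/X}\sigma_p(u)\int_{X-Y}\langle t,u\rangle_p\,\psi(-t)\,d^*t\,d^*u .
\end{equation}
The same formula with $\langle u,t\rangle_p$ holds for $\Gamma_Y\Gamma_X^*$.

We identify the cosets of valuation $r$ with the non-zero elements of $k_r=\Pf^r/\Pf^{r+1}$. By the support of an operator we mean the orthogonal complement of its kernel. If $q=2$ all characters of $F^*/U^1$ are unramified, so for the rest of Section \ref{sectame} we assume that $q>2$.

\begin{lem}\label{pieces}
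There are operators $\Gamma'_X$, and orthogonal projections $\Pi_{r,b}$ onto subspaces of the support of $E_r$, indexed by the characters $b$ of $k_r$, such that
$$\Gamma_X=\Gamma'_X+\sum_bb(X)E_r\Pi_{r,b}\qquad(v(X)=r).$$
Call the $\Gamma_X'$ with $v(X)=r$ and the $E_r\Pi_{r,b}$ with $b\neq1$ the pieces of level $r$. They can be chosen so that:
\begin{enumerate}
\item $V_p$ is the orthogonal sum of the supports of the pieces, and the sum $\Omega$ of all the pieces is invertible.
\item $\Pi_{r',1}$ vanishes on the supports of the pieces of level $r$ whenever $r'\le r$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $f\geq2$. Translating $u$ by $(U^1)^{n_p}$ in \eqref{XY} shows that $\Gamma_X^*\Gamma_Y=\Gamma_Y\Gamma_X^*=0$ for $X\ne Y$. Take $\Gamma'_X=\Gamma_X$ and $\Pi_{r,b}=0$. Then $\Omega=\Gamma(\sigma_p,0)$ is invertible by \eqref{unitary}.

Suppose now that $f=1$, so that $\sigma_p$ is trivial on $F^{*n_p}$. The right side of \eqref{XY} then depends only on $X-Y$ and on $v(Y/X)$ modulo $n_p$. Also $E_r=\Gamma_{X_0}$ whenever $v(X_0)\geq0$ and $v(X_0)\equiv r\pmod{n_p}$. Comparing with such an $X_0$ of large valuation we obtain
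\begin{align}
\Gamma_X^*\Gamma_Y=E_r^*\Gamma_{Y-X},\quad \Gamma_Y\Gamma_X^*&=\Gamma_{Y-X}E_r^* &&\text{if } X\neq Y,\ v(X)=v(Y)=r,\label{same}\\
\Gamma_Y\Gamma_X^*&=\Gamma_YE_r^* &&\text{if } v(Y)<v(X)=r.\label{different}
\end{align}
Let $U^\flat=\{u\in U^1:\langle U^1,u\rangle_p=1\}$. By \eqref{rules},
$$E_r^*E_r=q^{-1}\int_{U^\flat}\langle\varpi^r,u\rangle_p\,\sigma_p(u)\,d^*u=\kappa P_r,$$
where $\kappa>0$ is a constant. The integrand is a unitary representation of $U^\flat$, so $P_r$ is an orthogonal projection.

Fix $r$ and drop it from the notation. Put $P'=\kappa^{-1}EE^*$ and $t_X=\kappa^{-1}E^*\Gamma_X$. Exchanging $X$ and $Y$ in \eqref{same} and taking adjoints, we get $E^*\Gamma_X=\Gamma_{-X}^*E$ and $\Gamma_XE^*=E\Gamma_{-X}^*$ for all $X\ne0$. It follows that
$$t_X^*=t_{-X},\qquad t_X=Pt_XP,\qquad P'\Gamma_X=\Gamma_XP=Et_X.$$
Define $\Gamma'_X=\Gamma_X-Et_X=(1-P')\Gamma_X(1-P)$. Decomposing \eqref{same} with respect to $P$ and $P'$ gives
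$$\Gamma_X'^*\Gamma'_Y=\Gamma'_Y\Gamma_X'^*=0\quad(X\neq Y),\qquad t_Xt_Y=t_{X+Y}\quad(X,Y,X+Y\neq0).$$
So $t_X$ commutes with $t_Y$ for $Y\neq-X$. It also commutes with $t_{-X}=t_Yt_{-X-Y}$. Thus the $t_X$ are simultaneously unitarily diagonalizable. Let $X\mapsto t(X)$ be a joint eigenvalue. If it vanishes at one point then it vanishes identically. Otherwise the relation $t(X)t(-X)t(Y)=t(Y)$, valid for $Y\neq0,X$, shows that it extends to a character $b$ of $k_r$. Let $\Pi_{r,b}$ be the projection onto the corresponding joint eigenspace. Then $t_X=\sum_bb(X)\Pi_{r,b}$, which gives the formula for $\Gamma_X$. The pieces of level $r$ have mutually orthogonal supports and mutually orthogonal images. Let $V_r$ be the sum of their supports. By construction $\Pi_{r,1}$ vanishes on $V_r$.

Choose a ramified unitary character $\lambda$ of $F^*/U^1$ and put $S_r=\sum_{v(X)=r}\lambda(X)\Gamma_X$. It is a linear combination of the pieces of level $r$. The coefficients have absolute value 1 for $\Gamma'_X$ and $q^{1/2}$ for $E_r\Pi_{r,b}$, so the support of $S_r$ is $V_r$. By \eqref{different}, $\Gamma_YS_r^*=0$ if $v(Y)=r'<r$. Hence $\Gamma_Y$ vanishes on $V_r$, and so do $S_{r'}$ and $\Pi_{r',1}=\Pi_{r',1}t_Y$. This proves the second assertion and the orthogonality of the $V_r$. Finally $\sum_rS_r=\Gamma(\sigma_p\otimes\lambda,0)$ is invertible by \eqref{unitary}. Therefore the $V_r$ span $V_p$, and $\Omega$ is invertible.
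\end{proof}

Put $\alpha=|n_p|q^{-f}$. The invertible operator $\Gamma(\sigma_p,0)$ or $\Gamma(\sigma_p\otimes\lambda,0)$ used in this proof is $\alpha^{1/2}$ times a unitary operator. Consequently
\begin{equation}\label{sizes}
\tr(\Gamma_X'^*\Gamma'_X)=\alpha\rk\Gamma'_X,\qquad\text{and}\qquad q\kappa=\alpha\ \text{ if $\Pi_{r,b}\neq0$ for some $r$ and $b\neq1$}.
\end{equation}

\subsection{Leading coefficients}
From now on $\lambda$ runs over the characters of $k^*$, viewed as characters of $F^*$ through $x\mapsto[x]$. Let $G(\lambda)=\sum_{u\in k^*}\lambda(u)\psi(u/\varpi)$. Then $G(1)=-1$, and $|G(\lambda)|=q^{1/2}$ for $\lambda\neq1$. We call a function of the form
$$\lambda\mapsto A\,\lambda(c)\prod_{\eta\in\widehat{k^*}}G(\lambda\eta)^{a_\eta}\qquad(A\in\C^*,\ c\in k^*,\ a_\eta\in\Z)$$
a Gauss monomial of slope $c$. If it has constant absolute value then all the $a_\eta$ are equal, and the function is a constant multiple of $\lambda(c)$. In particular the slope is well defined, and it is multiplicative.

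The Hasse--Davenport product relation \cite{DH} states that for $j\mid q-1$ and all $\lambda$
$$\prod_{\eta^j=1}G(\lambda\eta)=\lambda(j)^{-j}\,G(\lambda^j)\prod_{\eta^j=1,\ \eta\neq1}G(\eta).$$
By our choice of $\varpi$ we also have $G(\lambda^p)=G(\lambda)$. So if $j\mid n$ has prime-to-$p$ part $j_t$ and $\chi\in\widehat{k^*}$, then
\begin{equation}\label{HD}
\lambda\mapsto G\bigl((\chi\lambda)^j\bigr)\ \text{ is a Gauss monomial of slope } j_t^{\,j_t}=j_t^{\,j}\in k^*.
\end{equation}

For $b\neq1$ define $[b]\in k^*$ by $b(\varpi^ru)=\psi([b]u/\varpi)$, and put
$$c(\sigma_p)=\prod_X[X]^{\rk\Gamma'_X}\prod_r\prod_{b\neq1}[b]^{-\rk\Pi_{r,b}} .$$
We denote by $\lc$ the first non-zero coefficient of the expansion at $q^{-s}=0$.

\begin{prop}\label{leading}
The function $\lambda\mapsto\lc D(\sigma\otimes\lambda,s,\psi)$ is a Gauss monomial of slope $c(\sigma_p)^{d_t}$.
\end{prop}
\begin{proof}
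Put $G_{r,b}=\sum_{v(X)=r}b(X)\lambda(X)\sigma_t(X)$. The map $u\mapsto\sigma_t(\varpi^r)^{-1}\sigma_t(\varpi^ru)=\langle\varpi^r,u\rangle_t\sigma_t(u)$ is a representation of $k^*$, hence a sum of $d_t$ characters $\eta_i$. For $b\neq1$ we therefore have
$$\det G_{r,b}=\det\sigma_t(\varpi^r)\prod_i(\lambda\eta_i)([b])^{-1}G(\lambda\eta_i)\neq0.$$
Let $\Delta(s)$ be the following block diagonal operator. On the tensor product of $V_t$ with the support of a piece of level $r$, it acts by $q^{-rs}\lambda(X)\sigma_t(X)\otimes1$ if the piece is $\Gamma'_X$, and by $q^{-rs}G_{r,b}\otimes1$ if the piece is $E_r\Pi_{r,b}$. By \eqref{cosetsum},
$$\Gamma(\sigma\otimes\lambda,s)=(1\otimes\Omega)\Delta(s)+\sum_{r'}q^{-r's}\,G_{r',1}\otimes E_{r'}\Pi_{r',1}.$$
By Lemma \ref{pieces}, only the terms with $r'>r$ act non-trivially on a block of level $r$. Hence $\Gamma(\sigma\otimes\lambda,s)\Delta(s)^{-1}\to1\otimes\Omega$ as $s\to+\infty$. The leading coefficient in question is thus $(\det\Omega)^{d_t}\det\Delta(0)$, which has the stated form.
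\end{proof}

\subsection{The slope}
\begin{lem}\label{slope}
If $p$ is odd then $c(\sigma_p)=\bigl(c(\xi_p)/[n_p]\bigr)^{\dim V_p}$, where $c(\xi_p)$ refers to the cover of degree 1.
\end{lem}
\begin{proof}
We may assume that $n=n_p$, $\sigma=\sigma_p$ and $\xi=\xi_p$. Put $w_X=\alpha^{-1}\tr(\Gamma_X^*\Gamma_X)$. By \eqref{rules} and the vanishing of $\tr\sigma$ outside $F^{*n}$,
\begin{equation}\label{wX}
w_X=\frac Nn\,q^f\int_{U^1}\xi(z)\int_X\psi\bigl(x(z^n-1)\bigr)\,d^*x\,d^*z .
\end{equation}
We claim that
\begin{equation}\label{cw}
c(\sigma)=\prod_{v(X)\le-2}[X]^{w_X}.
\end{equation}
If $f\geq2$ then $\Gamma_X=0$ for $v(X)\geq-1$, and the claim follows from \eqref{sizes}. Let $f=1$. For $r\geq-1$ we have $\Gamma_X=\psi(X)E_r$, so the only possible piece has level $-1$ and $[b]=1$. For $r\le-2$ the integral of $\psi$ over $X$ vanishes, so \eqref{XY} gives $\tr t_X=0$ for all $X\neq0$. Hence the $q$ projections $\Pi_{r,b}$ have a common rank $\varrho$. By \eqref{sizes}, $w_X=\varrho+\rk\Gamma'_X$. Since $\prod_{v(X)=r}[X]=\prod_{b\neq1}[b]^{-1}=-1$, the claim follows.

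Fix an isomorphism $k^*\simeq\Z/(q-1)$ and let $\ell(x)$ be the image of $[x]$. We compute in the ring $\Z[1/p,\mu_{p^\infty}]/(q-1)$, which contains $\Z/(q-1)$. All the integrals below are finite sums. For $y\in\Pf$ and large $L$ put
$$\Lambda_L(y)=q\sum_{-L\le v(X)\le-2}\ell(X)\int_X\psi(xy)\,d^*x .$$
The number $q\int_X\psi(xy)\,d^*x$ equals $\psi(Xy)$ if $v(Xy)\geq-1$, and it vanishes otherwise. Therefore, with $\beta=\sum_{u\in k^*}\ell(u)\psi(u/\varpi)-\ell(-1)$,
$$\Lambda_L(y)=\begin{cases}\beta+\ell(y)+v(y)\ell(-1)&v(y)<L,\\ (L-1)\ell(-1)&v(y)\geq L.\end{cases}$$
The substitution $u\mapsto u^p$ shows that $p\beta=\beta$, so $n\beta=\beta$. Now $z^n-1=\prod_{\zeta\in\mu_n}(\zeta z-1)$ and $\prod_{\zeta\neq1}(\zeta-1)=n$. For $z\in U^1$ we deduce that
$$\Lambda_{L+v(n)}(z^n-1)=\sum_{\zeta\in\mu_n}\Lambda_L(\zeta z-1)-\begin{cases}\ell(n)&z\in\mu_nU^L,\\0&\text{otherwise}.\end{cases}$$
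Multiply by $(N/n)q^{f-1}\xi(z)$ and integrate over $U^1$. The set $\mu_nU^L$ has volume $nq^{-L}$, the character $\xi$ is trivial on it, and $q=1$ in our ring. Using \eqref{wX} and \eqref{cw} both for $\sigma$ and for $\xi$, we obtain $\ell(c(\sigma))=N\ell(c(\xi))-N\ell(n)$.
\end{proof}

\begin{prop}\label{twist}
The quotient $\rho(\sigma\otimes\lambda)^2/\rho(\sigma)^2$ is a root of unity. If $4\nmid n$, and if $p$ is odd or $f=1$, then $\rho(\sigma\otimes\lambda)=\rho(\sigma)$.
\end{prop}
\begin{proof}
The twist replaces $\theta$ and $\xi$ by $\theta\lambda^d$ and $\xi\lambda^n$. It does not change $f$, $B$, $K$, $T$ or $\lc m=q^{-f}$. Note that $Q=g(\xi_{ns})^2/m$.

Let $\chi\in\widehat{k^*}$ occur in $\sigma_t|_{\Of^*}$. On $\mu_{q-1}$ we have $\theta=\chi^d$ and $\xi=\chi^n$. Apply the proof of Proposition \ref{leading} to the covers of degree 1 and 2. It shows that the leading coefficient of $g(\xi_{ns}\lambda^n)$, and that of each $\gamma$-factor in $C(\sigma\otimes\lambda,s)$, has the form $A\lambda(c)$ times at most one of
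$$G\bigl((\chi\lambda)^n\bigr),\qquad G\bigl((\chi\lambda)^d\bigr),\qquad G\bigl((\chi\lambda)^d\eta_2\bigr).$$
Here $\eta_2$ is the quadratic character of $k^*$. It occurs only if $p$ is odd and $n$ is even, and then it is a $d^{th}$ power. By \eqref{HD} all these leading coefficients are Gauss monomials. Hence so is $\rho(\sigma\otimes\lambda)$, or its square if $4\mid n$. Having absolute value 1, it is a constant multiple of $\lambda(c)$ for some $c\in k^*$. This proves the first assertion.

Assume that $4\nmid n$. By \eqref{Bdiv} the slope of $\lc Q^B$ is 1. So we have to show that the slope of $\lc C^M$ is $c(\sigma_p)^{d_t}$.

Let $p$ be odd. The wild part of $\theta$ is $\xi_p^{d_t}$, and we claim that $\lc g(\theta_{ds}\lambda^d)$ has slope $(d_tc(\xi_p))^d$. If $f=1$ this is \eqref{HD}, since $c(\xi_p)=1$. If $f\geq2$, the only coset $X$ which contributes to $g(\xi_p)$ is determined by $\xi_p(1+y)=\psi(-Xy)$ for $y\in\Pf^{f-1}$. Hence $c(\xi_p^{d_t})=d_tc(\xi_p)$, and the claim holds again. The factor $\lambda^d(d)^{-1}$ has slope $(d_t[n_p])^{-d}$. So $\lc C^M$ has slope $(c(\xi_p)/[n_p])^N$, and we conclude by Lemma \ref{slope}.

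Let $p=2$ and $f=1$. Then $M=1$, $d=d_t$ and $[d]=1$. The representation $\sigma_p$ is one dimensional and trivial on squares, so it is also the wild part of $\theta$. Thus $\lc C$ has slope $c(\sigma_p)^d$.
\end{proof}

\section{The constant}\label{secconst}
\subsection{The case $f=1$}
\begin{prop}\label{depthzero}
If $f=1$ then $\rho(\sigma)$ is a root of unity. If also $4\nmid n$ then $\rho(\sigma)=(-1)^{n(M-1)/2}$.
\end{prop}
\begin{proof}
The character $\xi$ is trivial on $\mu_nU^1$, so it is the $n^{th}$ power of a character of $F^*/U^1$. By Propositions \ref{sdep} and \ref{twist} we may assume that $\xi=1$. We compare the two sides of \eqref{formula} as $s\to0$. Put
$$R=\frac{(1-q^{-1})|n|^{1/2}}{1-T},\qquad W=[F^*:F^{*n}]^{-1/2}\sum_{x\in F^*/F^{*n}}\sigma(x).$$
Summing the geometric series which comes from $x\in\Of$ gives $R^{-1}\Gamma(\sigma,s)\to W$. By \eqref{rules} we have $W^*W=1$ and $W^*=\sigma(-1)^{-1}W$. Hence $W^2=\sigma(-1)$, and $\det W$ is a root of unity. The same applies to the one dimensional representations which enter $C$. By \eqref{mQ}, $\mu_n(\sigma,s)^{-1}\sim-R^2$ and $Q\to-1$. The first assertion follows.

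Assume that $4\nmid n$, and let $\tau$ be the scalar $W$ attached to $\theta$ and the $\nu$-fold cover. Then $\tau^2=\theta(-1)=\sigma(-1)$, and
$$\tr W=[F^*:F^{*\nu}]^{-1/2}\sum_{z\in F^*/F^{*\nu}}\theta(z)=\tau .$$
So $W/\tau$ is an involution of trace 1, and $\det W=(-1)^{(N-1)/2}\tau^N$. Since $C\sim R\tau\theta(d)^{-1}$, we get
$$\rho(\sigma)=\bigl(\tau^{d-1}\theta(d)\bigr)^M(-1)^{(M-1)/2+B}.$$
As $(-1)^{(d-1)/2}d$ is a square, $\theta(d)$ is $1$ or $\tau^2$ according as $d\equiv1$ or $3\pmod4$. Together with $\tau^4=(-1,-1)_\nu$ this gives $\tau^{d-1}\theta(d)=(-1,-1)_\nu^{(d^2-1)/8}$. This sign is 1. Indeed $(-1,-1)_2=-1$ only for extensions of $\Q_2$ of odd degree, while for $p=2$ and $d\equiv\pm3\pmod8$ the field $F$ contains $\Q_2(\sqrt5)$.

If $n$ is odd then $B$ is even, and if $p\nmid d$ then $M=1$ and $B=0$. In the remaining case $\nu=2$ and $q$ is odd. Summing over the pairs $\{\zeta,\zeta^{-1}\}$, with $h=v(1-\zeta)$, we then find
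\[B=\sum Mq^{-h}\,\frac{q^h-1}2\equiv\frac{q-1}2\cdot\frac{v(d)}2\equiv\frac{M-1}2\pmod2.\qedhere\]
\end{proof}

\subsection{The case $f\geq2$}
We shall use the following standard fact. If $x\in\Z[1/p,\mu_{p^j}]$ and $x\overline x$ is a power of $p$, then $x/(x\overline x)^{1/2}$ is a root of unity. Indeed $\Q(\mu_{p^j})$ has only one prime above $p$, so $x/\overline x$ is a unit all of whose conjugates lie on the unit circle. The last step of the next proof is the usual stationary phase evaluation of highly ramified Gauss integrals, compare \cite{De}.

\begin{prop}\label{positive}
If $f\geq2$ then $\rho(\sigma)$ is a root of unity. If $4\nmid n$, and if either $p\nmid d$ or $f$ is large in terms of $F$ and $n$, then $\rho(\sigma)=1$.
\end{prop}
\begin{proof}
After an unramified twist $\sigma_t$ has finite image. We work at $s=0$. By the first paragraph of the proof of Lemma \ref{pieces}, which is valid for every $q$, the $\Gamma_X$ have orthogonal supports. So \eqref{cosetsum} gives
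$$D(\sigma,0,\psi)=D(\sigma_p,0,\psi)^{d_t}\prod_X\det\sigma_t(X)^{\rk\Gamma_X}.$$
The representation $\sigma_p$ factors through a finite $p$-group, so it is monomial and $D(\sigma_p,0,\psi)\in\Z[1/p,\mu_{p^\infty}]$. By \eqref{unitary} and the fact above, $D(\sigma,0,\psi)$ is a positive multiple of a root of unity. This applies in particular to the $\gamma$-factors on the right side of \eqref{formula}. The first assertion follows.

In the situation of the second assertion $B=K=0$. Since $|\rho(\sigma)|=1$, it suffices to show that $D/C^M>0$. Write $\sigma=\varphi\otimes\sigma_0$. Here $\sigma_0$ is trivial on $F^{*d}$ and belongs to the odd part of the symbol, and $\varphi=\chi\gamma_\psi^{1-\nu}$ for a character $\chi$. On each cyclic subgroup of $F^*/F^{*d}$, $\sigma_0$ is a multiple of the regular representation. As $d$ is odd, $\det\sigma_0(x)=1$. We also have $\gamma_\psi(x)^{d-1}=(d,x)_2$, so $\theta(dx)=\theta(d)\varphi(x)^d$ and
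$$C(\sigma,0)=|d|^{1/2}\int_{F^*}\bigl(\varphi(x)\psi(x)\bigr)^d\,d^*x .$$

Let $p\nmid d$. Then $\sigma_0$ is constant on the cosets of $U^1$, and exactly one coset $cU^1$ contributes to $g(\varphi)$. Hence $D=g(\varphi)^d$, where
$$g(\varphi)=\varphi(c)I,\qquad I=\int_{U^1}\frac{\varphi(cu)}{\varphi(c)}\,\psi(cu)\,d^*u .$$
The integrand takes its values in $\mu_{p^\infty}$, and $I=q^{j/2}\omega$ with $j\in\Z$ and a root of unity $\omega$. Consider the automorphism of $\Q(\mu_4,\mu_{p^\infty})$ which raises roots of unity to the power $d$. It multiplies $\sqrt q$ by the Jacobi symbol $(\frac qd)$, which is 1 because $q\equiv1\pmod d$. So the coset $cU^1$ contributes $\varphi(c)^dq^{j/2}\omega^d$ to $C$. Only one coset contributes to $C$, and therefore $D/C>0$.

Let $p\mid d$, so that $p$ is odd, and let $f$ be large. Put $j=\lfloor f/2\rfloor$. Then $\sigma_0$ and $\gamma_\psi$ are invariant under $U^j$, and there is $c$ of valuation $-f-v(d)$ such that $\chi(\exp y)=\psi(-cy)$ on $\Pf^j$. Averaging over $U^{f+v(d)-j}$ and over $U^{f-j}$ respectively shows that only $x\in cU^j$ contributes to $g(\sigma)$ and to $C$. For $x=c\exp y$ with $y\in\Pf^j$ we have $\varphi(x)\psi(x)=\varphi(c)\psi(c)\psi(cy^2/2)$. Thus, up to positive factors,
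$$D=\bigl(\varphi(c)\psi(c)\gamma_F(\psi_{c/2})\bigr)^{dM},\qquad C=\bigl(\varphi(c)\psi(c)\bigr)^d\gamma_F(\psi_{dc/2}).$$
Now $(-1)^{(d-1)/2}d$ is a square, $\gamma_F(\psi_{-x})=\gamma_F(\psi_x)^{-1}$, and $\gamma_F^4=1$ for odd $p$. Hence $\gamma_F(\psi_{dc/2})=\gamma_F(\psi_{c/2})^d$, and $D/C^M>0$.
\end{proof}

Propositions \ref{sdep}, \ref{depthzero} and \ref{positive} prove \eqref{formula} and the first two assertions of Theorem \ref{main}. The third assertion follows from Propositions \ref{sdep} and \ref{twist} if $p$ is odd, and from the second assertion if $p=2$. The theorem is proved.

\subsection{Quadratic inducing data}
For odd $n$ normalize the determinant by $S(\sigma,s,\psi)=D(\sigma,s,\psi)\mu_n(\sigma,s)^{(N-1)/2}$, following \cite{GSS1}. The reducible unitary principal series are those for which $\xi$ is a non-trivial quadratic character, see \cite{Sz19}. For these, a remark in \cite{SzW} shows that $S(\sigma,0,\psi)=\pm\gamma(1,\xi,\psi_n)$ and expects the sign to be $+$.

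\begin{cor}\label{quad}
Let $n$ be odd and let $\xi$ be a non-trivial quadratic character. If $\xi$ is unramified and $|n|^{-1/2}\equiv3\pmod4$ then $S(\sigma,0,\psi)=-\gamma(1,\xi,\psi_n)$. In all other cases $S(\sigma,0,\psi)=\gamma(1,\xi,\psi_n)$.
\end{cor}
\begin{proof}
For $p\nmid n$ this is immediate from Theorem \ref{main}. Otherwise $p$ is odd and $f=1$. At $s=0$ we have $Q,T\in\{\pm1\}$ and $C^2=\xi(-1)\mu_n(\sigma,0)^{-1}$. Since $B$ and $K$ are even, $S=(-\xi(-1))^{(M-1)/2}C$. If $M\equiv3\pmod4$ then $q\equiv3\pmod4$, so $\xi(-1)=-1$ exactly when $\xi$ is ramified.
\end{proof}

\subsection{A remark on the remaining constants}\label{remaining}
Theorem \ref{main} gives the zeros, the poles, the degree and the absolute value of $D(\sigma,s,\psi)$ in every case. There are two situations in which it does not identify the root of unity $\rho(\sigma)$.

The first is $4\mid n$. There the determinant is still completely determined when $\xi$ is unramified, by the limit $R^{-N}D\to\det W$ in the proof of Proposition \ref{depthzero}.

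The second is $4\nmid n$ and $p\mid d$, with $f\geq2$ below the bound of Proposition \ref{positive}. For given $F$ and $n$ this concerns finitely many $\sigma$ up to unramified twist. For odd $n$, every value that we have determined equals $(-1)^{B/2}$. We expect this formula to hold for all $\sigma$, but we have not proved it.

\end{document}
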